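\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\oD}{\overline{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the exit time control representation for generalized
Hamilton-Jacobi-Bellman equations with Dirichlet boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buckdahn and Nie proved that the value function of a stochastic exit time
control problem, whose cost is given by a nonlinear backward stochastic
differential equation, is a viscosity solution of
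\[
\inf_{a\in V}\left\{\LL(x,a)u(x)+f(x,u(x),\nabla u(x)\sigma(x,a),a)\right\}=0
\ \text{ in } D,\qquad u=g\ \text{ on }\partial D,
\]
where $D$ is a bounded domain and $\LL$ is the generator of the controlled
diffusion. We give a short proof, based on one inequality derived from It\^o's
formula and on conditioning at deterministic times. It dispenses with three of
the original assumptions; in particular, $g$ need only be continuous. The
H\"older estimate and the dynamic programming principle of Buckdahn and Nie
follow from the same two tools.
\end{abstract}

\section{Introduction}

Viscosity solutions \cite{CL,CIL} make it possible to associate a
Hamilton-Jacobi-Bellman (HJB) equation with a control problem whose value
function is not smooth. Peng \cite{P92} did this for costs defined by the
backward stochastic differential equations (BSDEs) of \cite{PP}. His later
method of backward semigroups \cite{P97} has become the usual approach to such
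problems.

We are concerned with the Dirichlet problem
\begin{equation}\label{HJB}
\left\{
\begin{array}{ll}
\inf\limits_{a\in V}\left\{\LL(x,a)u(x)+f(x,u(x),\nabla u(x)\sigma(x,a),a)\right\}=0,
& x\in D,\medskip\\
u(x)=g(x), & x\in\partial D,
\end{array}\right.
\end{equation}
where
$\LL(x,a)u=\frac12\mathrm{Tr}(\sigma\sigma^*(x,a)D^2u)+b(x,a)\cdot\nabla u$.
For $f=f(x,a)$ the associated exit time problem goes back to Lions and Menaldi
\cite{LM}; see \cite{CPP} for recent results with measurable coefficients.
Buckdahn and Nie \cite{BN} treated general $f$. Their main result
\cite[Theorem 25]{BN} says that the value function is a viscosity solution of
(\ref{HJB}). It assumes $(H_1)$--$(H_5)$ of Section 2 and three further
conditions: $g\in W^{2,\infty}(D)$, $f(x,y,z,a)$ is Lipschitz in $y$, and
$f$ is sufficiently decreasing in $y$, in the sense of (\ref{extra}) below.

The proof in \cite{BN} has three stages. A H\"older estimate is obtained by
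comparing two exit times and applying It\^o's formula for Sobolev functions to
$g$. The dynamic programming principle (DPP) is then proved by means of shifts
at stopping times and essential infima. Finally, the viscosity inequalities are
derived from a chain of three auxiliary BSDEs and an ordinary differential
equation. For finite horizon problems with Lipschitz data, Xiao, Fan and Tian
\cite{XFT} shortened the last stage, taking the DPP as known and invoking the
representation theorem for generators of BSDEs.

Here we prove the theorem under $(H_1)$--$(H_5)$ alone (Theorem \ref{main}).
The idea is to compare the cost process $Y$ directly with a known It\^o process
$\Phi$, and to do this three times with the same inequality
(Lemma \ref{energy}). A constant $\Phi$ gives continuity at the boundary. Taking
for $\Phi$ the cost process of a nearby initial point, until either state
exits, gives continuity everywhere. Taking for $\Phi$ a test function along the
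state, plus a linear function of time, gives both viscosity inequalities at
once. No auxiliary BSDE, essential infimum or shift at a stopping time occurs
in this proof. From the theory of BSDEs we quote only the well-posedness
theorem that is needed to define the cost.

The individual tools are not new. The barrier of Lemma \ref{exit} and the
stopping of two trajectories at the first of their exit times come from
\cite{LM} and are used in \cite{BN}; barrier estimates for BSDEs in a domain
also appear in \cite{BM}. Lemma \ref{energy} is a one-sided form of the energy
estimate of Darling and Pardoux \cite{DP}. Lemma \ref{restart} is the
pseudo-Markov property of \cite{FS,CTT}, of which \cite[Section 4]{BN} contains
a BSDE version at stopping times. The pasting in Lemma \ref{paste} is the
classical covering argument, see e.g.\ \cite{BT}. Arguing by contradiction and
comparing $Y$ with a test function in a small ball is Pardoux's method for
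uncontrolled equations \cite{Pa}. Our contribution is the shorter route through
these tools and the weaker assumptions that it allows.

Section 2 sets up the control problem and proves the basic lemmas. Continuity
of the value function is obtained in Section 3 and the DPP in Section 4.
Section 5 contains the main theorem and the uniqueness statement.

\section{Formulation of the problem}

Let $B$ be the coordinate process on $\Omega=C_0(\R_+;\R^m)$, let $\PP$ be the
Wiener measure, and let $\{\mathcal F_t\}$ be the augmented filtration of $B$.
Fix a compact set $V\subset\R^k$ and a bounded domain $D\subset\R^d$. The set
$\V$ of controls consists of the progressively measurable $V$-valued
processes. For $x\in\oD$ and $v\in\V$, the state $X=X^{x,v}$, its exit time
$\tau=\tau_{x,v}$ and the pair $(Y,Z)=(Y^{x,v},Z^{x,v})$ are given by
\begin{gather}
X_t=x+\int_0^tb(X_s,v_s)ds+\int_0^t\sigma(X_s,v_s)dB_s,\qquad
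\tau=\inf\{t\ge0:X_t\notin\oD\},\label{SDE}\\
Y_t=g(X_\tau)+\int_{t\wedge\tau}^{\tau}f(X_s,Y_s,Z_s,v_s)ds
-\int_{t\wedge\tau}^{\tau}Z_sdB_s,\label{BSDE}
\end{gather}
with $Z=0$ after $\tau$. The following assumptions of \cite{BN} are in force
throughout.

\begin{itemize}
\item[$(H_1)$] $b:\R^d\times V\to\R^d$ and
$\sigma:\R^d\times V\to\R^{d\times m}$ are continuous, and Lipschitz in $x$
uniformly on $V$.
\item[$(H_2)$] $g:\R^d\to\R$ is continuous.
\item[$(H_3)$] $f:\R^d\times\R\times\R^m\times V\to\R$ is continuous. There are
$L,\beta\ge0$ and $\alpha\in\R$ such that, for $x,x'\in\oD$ and all
$y,y',z,z',a$,
\begin{align*}
|f(x,y,z,a)|&\le|f(x,0,z,a)|+L(1+|y|),\\
|f(x,y,z,a)-f(x',y,z',a)|&\le\beta(|x-x'|+|z-z'|),\\
(y-y')(f(x,y,z,a)-f(x,y',z,a))&\le-\alpha|y-y'|^2.
\end{align*}
\item[$(H_4)$] There are $\lambda,\rho>0$ such that
$\sigma\sigma^*\ge\lambda I$ on $\oD\times V$, and each $y\in\partial D$ is the
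only point of $\oD$ in some closed ball of radius $\rho$, with centre
$\tilde y\notin D$.
\item[$(H_5)$] $\sup_{x\in\oD,v\in\V}E[e^{\mu\tau_{x,v}}]<\infty$ for some
$\mu>\gamma:=\beta^2-2\alpha$.
\end{itemize}
The Lipschitz property in $(H_1)$ makes the constant
\[
\delta:=\sup_{x\ne x',\,a\in V}
\frac{\frac12|\sigma(x,a)-\sigma(x',a)|^2+(x-x')\cdot(b(x,a)-b(x',a))}{|x-x'|^2}
\]
finite. In \cite{BN} the interval $(\gamma,\mu]$ is required to contain a number
smaller than $-2\delta^+$, which amounts to
\begin{equation}\label{extra}
\gamma<-2\delta^+.
\end{equation}
We do not assume (\ref{extra}) unless we say so. We fix $\theta\in(\gamma,\mu)$.
Constants $C$ and $C_\eps$ may change from line to line, but never depend on the
control.

\begin{lemma}\label{exit}
There is $C$ such that $E[\tau+|X_\tau-y|^2]\le C|x-y|$ for all $x\in\oD$,
$y\in\partial D$ and $v\in\V$. In particular $\tau<\infty$ a.s., and $\tau=0$
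a.s.\ if $x\in\partial D$.
\end{lemma}

\begin{proof}
On $\oD$ we have $\rho\le|z-\tilde y|\le\rho+\mathrm{diam}\,D$, and
$|y-\tilde y|=\rho$. So $w(z):=e^{-\ell\rho^2}-e^{-\ell|z-\tilde y|^2}$ is
nonnegative on $\oD$ and vanishes at $y$, and
\[
\LL(z,a)w(z)\le e^{-\ell|z-\tilde y|^2}
\left(\ell|\sigma(z,a)|^2+2\ell\,b(z,a)\cdot(z-\tilde y)-2\ell^2\lambda\rho^2\right).
\]
Choose $\ell$ and then $M$ large, independently of $y$, so that
$W(z):=Mw(z)+|z-y|^2$ satisfies $\LL W\le-1$ on $\oD\times V$. It\^o's formula
gives $E[t\wedge\tau+W(X_{t\wedge\tau})]\le W(x)$. Since
$|z-y|^2\le W(z)\le C|z-y|$ on $\oD$, the claim follows as $t\to\infty$.
\end{proof}

By $(H_5)$ if $\mu>0$, and by Lemma \ref{exit} if $\mu\le0$, we have, uniformly
in $x$ and $v$,
\begin{equation}\label{moment}
E\Big[\sup_{s\le\tau}e^{\mu s}+\int_0^\tau e^{\mu s}ds\Big]\le C.
\end{equation}
The theorem of Darling and Pardoux \cite[Theorem 3.4]{DP} therefore applies and
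gives the following. \emph{If $T\le\tau$ is a stopping time and $\xi$ is bounded
and $\mathcal F_T$-measurable, then (\ref{BSDE}), with $(T,\xi)$ in place of
$(\tau,g(X_\tau))$, has exactly one progressively measurable solution with
$E\int_0^Te^{\mu s}(|Y_s|^2+|Z_s|^2)ds<\infty$. This solution satisfies
$E\sup_{s\le T}e^{\mu s}|Y_s|^2<\infty$.} We can thus define the cost and the
value function by
\[
J(x,v):=Y_0^{x,v},\qquad u(x):=\inf_{v\in\V}J(x,v),\qquad x\in\oD.
\]
By Lemma \ref{exit}, $J(\cdot,v)=u=g$ on $\partial D$.

Our first tool compares $Y$ with an arbitrary It\^o process $\Phi$, in terms of
the amount $R$ by which $\Phi$ fails to satisfy the BSDE.

\begin{lemma}\label{energy}
Let $T\le\tau$ be a stopping time, and let $d\Phi_s=\Gamma_sds+\Psi_sdB_s$ on
$[0,T]$, with $E\sup_{s\le T}e^{\theta s}|\Phi_s|^2<\infty$. For
$\kappa\in\{1,-1\}$ put
\[
U:=\kappa(Y-\Phi),\qquad R_s:=\Gamma_s+f(X_s,\Phi_s,\Psi_s,v_s).
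\]
Then
\begin{equation}\label{key}
(U_0^+)^2\le E\Big[e^{\theta T}(U_T^+)^2
+\frac1{\theta-\gamma}\int_0^Te^{\theta s}\big((\kappa R_s)^+\big)^2ds\Big].
\end{equation}
Summing over $\kappa$, the same inequality holds with absolute values in place
of positive parts.
\end{lemma}

\begin{proof}
Write $dU=-A\,ds+\zeta\,dB$, where $\zeta=\kappa(Z-\Psi)$, and let
$r=(\kappa R)^+$. By $(H_3)$, on $\{U>0\}$,
\[
A=\kappa\big(f(X,Y,Z,v)-f(X,\Phi,\Psi,v)\big)+\kappa R\le-\alpha U+\beta|\zeta|+r.
\]
By the It\^o--Tanaka formula, $e^{\theta s}(U_s^+)^2$ is a local martingale plus
the time integral of $e^{\theta s}1_{\{U>0\}}(\theta U^2-2UA+|\zeta|^2)$. On
$\{U>0\}$,
\[
\theta U^2-2UA+|\zeta|^2\ge(\theta-\gamma)U^2+(|\zeta|-\beta U)^2-2Ur
\ge-\frac{r^2}{\theta-\gamma}.
\]
Localize and take expectations. The localization is removed by dominated
convergence, since $\sup_{s\le T}e^{\theta s}U_s^2$ is integrable.
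\end{proof}

Our second tool identifies $Y_t$ as a cost. For $t\ge0$ and a process $H$, set
\[
(\omega\otimes_t\omega')(s):=\omega(s\wedge t)+\omega'((s-t)^+),\qquad
H^{t,\omega}_s(\omega'):=H_{t+s}(\omega\otimes_t\omega').
\]
Here we use versions that are predictable for the uncompleted filtration of
$B$. This changes continuous processes only on a null set of paths, and controls
and integrands only on a $ds\otimes d\PP$-null set (see \cite[IV.78]{DM}). Then
$v^{t,\omega}\in\V$ for every $\omega$.

\begin{lemma}\label{restart}
For every $t\ge0$ and almost every $\omega$, we have
$Y_t(\omega)=J\big(X_{t\wedge\tau}(\omega),v^{t,\omega}\big)$.
\end{lemma}

\begin{proof}
The map $(\omega,\omega')\mapsto\omega\otimes_t\omega'$ carries $\PP\otimes\PP$
to $\PP$. By Fubini's theorem, for a.e.\ $\omega$, a given almost sure property
therefore holds at $\omega\otimes_t\omega'$ for a.e.\ $\omega'$, and a given
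integrable variable is integrable in $\omega'$.

If $I=\int_0^\cdot H\,dB$, then for a.e.\ $\omega$,
\begin{equation}\label{shift}
I^{t,\omega}=I_t(\omega)+\int_0^\cdot H^{t,\omega}dB\quad\text{a.s.}
\end{equation}
This is clear for step processes. In general, take step processes $H^n$ such
that a.s., on every bounded interval, $H^n\to H$ in $L^2(ds)$ and
$\int_0^\cdot H^ndB\to I$ uniformly. For a.e.\ $\omega$ both convergences hold
a.s.\ after the shift. Then (\ref{shift}) follows from the continuity in
probability of the It\^o integral.

On $\{\tau<t\}$ both sides of the asserted identity equal $g(X_\tau)$. Consider
now a.e.\ $\omega$ in $\{\tau\ge t\}=\{X_s\in\oD\text{ for }s\le t\}$. By
(\ref{shift}), $X^{t,\omega}$ solves (\ref{SDE}) with initial point
$X_t(\omega)$ and control $v^{t,\omega}$, and its exit time is
$\tau(\omega\otimes_t\cdot)-t$. Again by (\ref{shift}),
$(Y^{t,\omega},Z^{t,\omega})$ solves the corresponding equation (\ref{BSDE}),
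and it has the required integrability by Fubini's theorem. Uniqueness gives
$Y_t(\omega)=Y_0^{t,\omega}=J(X_t(\omega),v^{t,\omega})$.
\end{proof}

\section{Regularity of the value function}

Call $\psi$ a \emph{modulus} if it is continuous and nondecreasing on
$[0,\mathrm{diam}\,D]$ and $\psi(0)=0$. Fix $K>2\delta^+$. For every modulus
$\psi$ and every $\eps>0$ there is $C_\eps$ such that, for all $t\ge0$ and
$0\le r\le\mathrm{diam}\,D$,
\begin{equation}\label{split}
e^{\theta t}\le\eps e^{\mu t}+C_\eps,\qquad
e^{\theta t}\psi(r)\le\eps e^{\mu t}+C_\eps e^{-Kt}r^2.
\end{equation}
Indeed, since $\theta<\mu$, the term $\eps e^{\mu t}$ suffices when $t$ is large
and, in the second inequality, when $r$ is small. The remaining range is covered
by a large $C_\eps$.

\begin{theorem}\label{regular}
The processes $Y^{x,v}$ are bounded by a common constant, and the functions
$J(\cdot,v)$, $v\in\V$, are uniformly equicontinuous on $\oD$. In particular,
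$u\in C(\oD)$.

If (\ref{extra}) holds and $g$ is Lipschitz on $\partial D$, then
$|J(x,v)-J(x',v)|\le C|x-x'|^{1/2}$, and the same bound holds for $u$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the boundary.} Let $\psi_0$ be a modulus with
$|g(y)-g(y')|^2\le\psi_0(|y-y'|)$ on $\partial D$, and let $y\in\partial D$.
Apply Lemma \ref{energy} with $T=\tau$ and $\Phi\equiv g(y)$, for which $R$ is
bounded:
\begin{equation}\label{step1}
|J(x,v)-g(y)|^2\le
E\Big[e^{\theta\tau}\psi_0(|X_\tau-y|)+C\int_0^\tau e^{\theta s}ds\Big].
\end{equation}
By (\ref{split}), (\ref{moment}) and Lemma \ref{exit}, the right side is at most
$C\eps+C_\eps|x-y|$, with constants independent of $x$ and $y$. The function
$\psi_1(r):=\inf_{\eps>0}(C\eps+C_\eps r)$ is concave and nondecreasing on
$\R_+$ and tends to $0$ at $0$, so it is a modulus. The bound
$|J(x,v)-g(y)|^2\le\psi_1(|x-y|)$ holds for all controls. Hence
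Lemma \ref{restart} at rational times and the continuity of paths give, a.s.,
\begin{equation}\label{bdry}
|Y_s-g(y)|^2\le\psi_1(|X_s-y|)\qquad\text{for all }s\le\tau,\ y\in\partial D.
\end{equation}
In particular $|Y|\le C$.

\textbf{Step 2: two initial points.} Let $X',\tau',Y'$ correspond to $x'\in\oD$
and the same control $v$. Put $\Delta=X-X'$ and $T=\tau\wedge\tau'$. At time $T$
one of the two states is a point $y\in\partial D$, and its cost process equals
$g(y)$. Applying (\ref{bdry}) to the other one, we get
$|Y_T-Y'_T|^2\le\psi_1(|\Delta_T|)$. Lemma \ref{energy} with $\Phi=Y'$, for
which $|R|\le\beta|\Delta|$, yields
\begin{equation}\label{step2}
|J(x,v)-J(x',v)|^2\le
E\Big[e^{\theta T}\psi_1(|\Delta_T|)+C\int_0^Te^{\theta s}|\Delta_s|^2ds\Big].
\end{equation}
It\^o's formula for $e^{-Ks}|\Delta_s|^2$ and the definition of $\delta$ give
\begin{equation}\label{forward}
E\Big[e^{-KT}|\Delta_T|^2+(K-2\delta)\int_0^Te^{-Ks}|\Delta_s|^2ds\Big]\le|x-x'|^2.
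\end{equation}
Use (\ref{split}) for the moduli $\psi_1(r)$ and $r^2$, and then (\ref{moment})
and (\ref{forward}). The right side of (\ref{step2}) is then at most
$C\eps+C_\eps|x-x'|^2$. This proves the first assertion.

For the second, choose $\theta<-2\delta^+$ and $K=-\theta$. We may take
$\psi_0(r)=Cr^2$. As $\theta<0$, (\ref{step1}) and Lemma \ref{exit} allow
$\psi_1(r)=Cr$. By (\ref{forward}) and the Cauchy--Schwarz inequality, the right
side of (\ref{step2}) is at most $C|x-x'|$.
\end{proof}

The second assertion recovers the H\"older estimate \cite[Theorem 10]{BN}, where
$g\in W^{2,\infty}(D)$ is in particular treated as Lipschitz on $\oD$. It is not
used below.

\section{Dynamic programming principle}

Section 5 needs only the following lemma, with $\Theta$ constant.

\begin{lemma}\label{paste}
Let $x\in\oD$ and $v\in\V$, and write $X=X^{x,v}$, $\tau=\tau_{x,v}$.
\begin{itemize}
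\item[(i)] Almost surely, $Y^{x,v}_t\ge u(X_{t\wedge\tau})$ for all $t\ge0$.
\item[(ii)] Let $\eps>0$ and let $\Theta$ be a finite stopping time with at most
countably many values. There is $\bar v\in\V$, equal to $v$ on $[0,\Theta)$,
such that $Y^{x,\bar v}_\Theta\le u(X_{\Theta\wedge\tau})+\eps$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{restart} at rational times and the continuity
of $u$.

By Theorem \ref{regular} and compactness, there are a finite Borel partition
$(O_i)$ of $\oD$ and controls $v^i$ with $J(\cdot,v^i)\le u+\eps$ on $O_i$. On
the event $\{\Theta=t,\ X_{t\wedge\tau}\in O_i\}\in\mathcal F_t$, set
\[
\bar v_s:=v_s\quad(s<t),\qquad
\bar v_{t+s}:=v^i_s(B_{t+\cdot}-B_t)\quad(s\ge0).
\]
Then $\bar v\in\V$ and $X^{x,\bar v}=X$ on $[0,\Theta]$. For a.e.\ $\omega$ in
this event, $\bar v^{t,\omega}=v^i$ a.e., so Lemma \ref{restart} gives
$Y_t^{x,\bar v}=J(X_{t\wedge\tau},v^i)\le u(X_{t\wedge\tau})+\eps$ there.
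\end{proof}

For completeness we deduce the semigroup form of the DPP
\cite[Theorem 12]{BN}. Let $G^{x,v}_T[\xi]$ denote the value at time $0$ of the
solution of (\ref{BSDE}) with terminal time $T\le\tau_{x,v}$ and terminal value
$\xi$.

\begin{theorem}\label{DPP}
For every $x\in\oD$ and every stopping time $\Theta$,
\[
u(x)=\inf_{v\in\V}G^{x,v}_{\Theta\wedge\tau_{x,v}}
\big[u(X^{x,v}_{\Theta\wedge\tau_{x,v}})\big].
\]
\end{theorem}

\begin{proof}
Fix $v$ and put $T=\Theta\wedge\tau$. Let $\Phi$ be the first component of the
solution with terminal data $(T,u(X_T))$, kept constant after $T$. Then $R=0$ on
$[0,T]$ and $R$ is bounded on $(T,\tau]$. Lemma \ref{paste}(i) and (\ref{key})
with $\kappa=-1$ give $J(x,v)\ge\Phi_0$.

Next let $T_n=2^{-n}(\lfloor2^nT\rfloor+1)$ and $S_n=T_n\wedge\tau$. Take
$\bar v^n$ from Lemma \ref{paste}(ii), for $T_n$ and $\eps=1/n$. Since
$u(x)\le J(x,\bar v^n)$, inequality (\ref{key}) for $\bar v^n$ on $[0,S_n]$,
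with $\kappa=1$, gives
\[
\big((u(x)-\Phi_0)^+\big)^2\le
E\Big[e^{\theta S_n}\big(|u(X_{S_n})-u(X_T)|+\tfrac1n\big)^2
+C\int_T^{S_n}e^{\theta s}ds\Big].
\]
The right side tends to $0$ by (\ref{moment}) and dominated convergence. Thus
$u(x)\le\Phi_0\le J(x,v)$, and we take the infimum over $v$.
\end{proof}

\section{Generalized HJB equation with Dirichlet boundary}

\begin{definition}
A function $w\in C(\oD)$ is a viscosity subsolution (resp.\ supersolution) of
(\ref{HJB}) if $w\le g$ (resp.\ $w\ge g$) on $\partial D$ and
\[
\inf_{a\in V}\left\{\LL(x,a)\varphi(x)+f(x,w(x),\nabla\varphi(x)\sigma(x,a),a)\right\}
\ge0\quad(\text{resp.}\ \le0)
\]
whenever $\varphi\in C^2(\oD)$ and $w-\varphi$ has a local maximum (resp.\
minimum) at $x\in D$. A viscosity solution is a function with both properties.
\end{definition}

\begin{theorem}\label{main}
Under $(H_1)$--$(H_5)$, the value function $u$ is a viscosity solution of
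(\ref{HJB}).
\end{theorem}

\begin{proof}
We know that $u\in C(\oD)$ and $u=g$ on $\partial D$. Let $u-\varphi$ have a
local extremum at $x\in D$, and add a constant to $\varphi$ so that
$\varphi(x)=u(x)$. Define the continuous function
\[
F(y,r,a):=\LL(y,a)\varphi(y)+f(y,\varphi(y)+r,\nabla\varphi(y)\sigma(y,a),a).
\]
Suppose that the required inequality fails. At a maximum this means that
$F(x,0,a_0)<0$ for some $a_0\in V$, and we put $\kappa=1$, $V_0=\{a_0\}$. At a
minimum it means that $\inf_{a\in V}F(x,0,a)>0$, and we put $\kappa=-1$,
$V_0=V$. In both cases there are $c,\eta\in(0,1)$ such that the closed ball of
radius $\eta$ about $x$ lies in $D$ and
\begin{equation}\label{local}
\kappa(u-\varphi)(y)\le0,\quad\kappa F(y,r,a)\le-c
\qquad\text{for }|y-x|\le\eta,\ |r|\le\eta,\ a\in V_0.
\end{equation}

Let $0<h<c\wedge\eta$. There is a control $v$, with values in $V_0$ on $[0,h)$,
such that
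\begin{equation}\label{choice}
\kappa\big(Y_0-u(x)\big)\ge-h^2,\qquad
\kappa\big(Y_h-u(X_{h\wedge\tau})\big)\le h^2.
\end{equation}
For $\kappa=1$, apply Lemma \ref{paste}(ii) to the constant control $a_0$ and
use $Y_0\ge u(x)$. For $\kappa=-1$, take $v$ with $J(x,v)\le u(x)+h^2$ and use
Lemma \ref{paste}(i).

Let $S=\inf\{s:|X_s-x|\ge\eta\}$ and $T=S\wedge h\le\tau$. We apply
Lemma \ref{energy} to
\[
\Phi_s:=\varphi(X_s)-\kappa c(h-s).
\]
By It\^o's formula, $R_s=F(X_s,-\kappa c(h-s),v_s)+\kappa c$, so $\kappa R_s\le0$
for $s<T$ by (\ref{local}). For $U=\kappa(Y-\Phi)$, (\ref{local}) and
(\ref{choice}) give $U_0\ge ch-h^2>0$, and $U_T\le h^2$ on $\{S>h\}$. Moreover
$|U_T|\le C$ by Theorem \ref{regular}. Hence (\ref{key}) yields
\[
(ch-h^2)^2\le e^{|\theta|h}\big(h^4+C\,\PP(S\le h)\big).
\]
Since $b$ and $\sigma$ are bounded on $\oD\times V$, the
Burkholder--Davis--Gundy inequality gives
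$\PP(S\le h)\le\eta^{-6}E|X_T-x|^6\le Ch^3$. The constants do not depend on $h$.
Dividing by $h^2$ and letting $h\to0$, we obtain $c^2\le0$, a contradiction.
\end{proof}

As in \cite{BN}, uniqueness follows from the standard comparison theorem. That
theorem requires $\alpha>0$, which is implied by (\ref{extra}) and so holds
under the assumptions of \cite[Theorem 25]{BN}. We make no uniqueness claim for
$\alpha\le0$.

\begin{theorem}
If in addition $\alpha>0$, then $u$ is the only viscosity solution of
(\ref{HJB}) in $C(\oD)$.
\end{theorem}

\begin{proof}
Theorem 3.3 of \cite{CIL} states the following. Let $\mathcal H(x,r,p,M)$ be
continuous and nonincreasing in the symmetric matrix $M$, and let
$\mathcal H-\alpha r$ be nondecreasing in $r$ for some $\alpha>0$. Suppose that,
for some function $\varpi$ with $\varpi(0+)=0$,
\[
\mathcal H(y,r,n(x-y),N)-\mathcal H(x,r,n(x-y),M)\le\varpi(n|x-y|^2+|x-y|)
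\]
whenever $x,y\in D$, $r\in\R$, $n>0$ and
\[
-3n\begin{pmatrix}I&0\\0&I\end{pmatrix}\le
\begin{pmatrix}M&0\\0&-N\end{pmatrix}\le
3n\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\]
Then a continuous subsolution of $\mathcal H=0$ that is below a continuous
supersolution on $\partial D$ is below it on $\oD$.

Take
$\mathcal H=-\inf_{a\in V}\{\frac12\mathrm{Tr}(\sigma\sigma^*M)+b\cdot p+f(x,r,p\sigma,a)\}$.
It is continuous and has the required monotonicity by $(H_3)$. The matrix
inequality implies
\[
\mathrm{Tr}\big(\sigma\sigma^*(x,a)M-\sigma\sigma^*(y,a)N\big)
\le3n|\sigma(x,a)-\sigma(y,a)|^2,
\]
so by $(H_1)$ and $(H_3)$ the remaining condition holds with $\varpi(s)=Cs$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} B. Bouchard and S. Menozzi, Strong approximations of BSDEs in a
domain, \emph{Bernoulli} 15 (2009), 1117--1147.

\bibitem{BT} B. Bouchard and N. Touzi, Weak dynamic programming principle for
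viscosity solutions, \emph{SIAM J. Control Optim.} 49 (2011), 948--962.

\bibitem{BN} R. Buckdahn and T. Nie, Generalized Hamilton-Jacobi-Bellman
equations with Dirichlet boundary and stochastic exit time optimal control
problem, \emph{SIAM J. Control Optim.} 54 (2016), 602--631. Statement numbers
refer to arXiv:1412.0730.

\bibitem{CTT} J. Claisse, D. Talay and X. Tan, A pseudo-Markov property for
controlled diffusion processes, \emph{SIAM J. Control Optim.} 54 (2016),
1017--1029.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to
viscosity solutions of second order partial differential equations,
\emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{CL} M. G. Crandall and P.-L. Lions, Viscosity solutions of
Hamilton-Jacobi equations, \emph{Trans. Amer. Math. Soc.} 277 (1983), 1--42.

\bibitem{CPP} D. Criens, H. Park and J. Park, Stochastic control representations
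for extremal solutions of HJB Dirichlet problems with measurable coefficients,
arXiv:2611.21092 (2026).

\bibitem{DP} R. W. R. Darling and E. Pardoux, Backwards SDE with random terminal
time and applications to semilinear elliptic PDE, \emph{Ann. Probab.} 25 (1997),
1135--1159.

\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential},
North-Holland, 1978.

\bibitem{FS} W. H. Fleming and P. E. Souganidis, On the existence of value
functions of two-player, zero-sum stochastic differential games,
\emph{Indiana Univ. Math. J.} 38 (1989), 293--314.

\bibitem{LM} P.-L. Lions and J.-L. Menaldi, Optimal control of stochastic
integrals and Hamilton-Jacobi-Bellman equations I, \emph{SIAM J. Control Optim.}
20 (1982), 58--81.

\bibitem{Pa} E. Pardoux, Backward stochastic differential equations and
viscosity solutions of systems of semilinear parabolic and elliptic PDEs of
second order, in \emph{Stochastic Analysis and Related Topics VI},
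Birkh\"auser, 1998, 79--127.

\bibitem{PP} E. Pardoux and S. Peng, Adapted solution of a backward stochastic
differential equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{P92} S. Peng, A generalized dynamic programming principle and
Hamilton-Jacobi-Bellman equation, \emph{Stochastics Stochastics Rep.} 38 (1992),
119--134.

\bibitem{P97} S. Peng, BSDE and stochastic optimizations (in Chinese), in
J. Yan, S. Peng, S. Fang and L. Wu, \emph{Topics in Stochastic Analysis},
Science Press, Beijing, 1997.

\bibitem{XFT} L. Xiao, S. Fan and D. Tian, Probabilistic interpretation of HJB
equations by the representation theorem for generators of BSDEs,
arXiv:1701.03871 (2017).

\end{thebibliography}

\end{document}
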